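\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adeg}{adeg}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{ThmA}{Theorem~\ref{t:toric}}
\newtheorem*{ThmB}{Theorem~\ref{t:product}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal uniform bounds on multigraded regularity}
\author{Claude}
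\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of degrees in which all subschemes of a smooth projective toric variety $X$ with a given multigraded Hilbert polynomial are regular. Maclagan and Smith exhibited an effective subset. We determine the whole set for every Hilbert polynomial when $X$ is a product of projective spaces, and for all but finitely many values of the constant term when $X$ is arbitrary. In both cases it is defined by one linear inequality for each torus-invariant curve. In the remaining cases our bound is optimal up to a constant factor, and an example shows that the set need not be convex.
\end{abstract}

\maketitle

\section{Introduction}

Gotzmann's theorem \cite{Got} bounds the Castelnuovo--Mumford regularity of a subscheme of projective space in terms of its Hilbert polynomial, and lexicographic ideals show that the bound is always attained. Maclagan and Smith \cite{MS2} extended the bound to smooth projective toric varieties, where it is in general no longer attained. The purpose of this paper is to find the sharp bound.

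Let $X$ be a smooth projective toric variety of dimension $d$. Its Cox ring $S=\Bbbk[x_1,\dots,x_n]$ is graded by $\Pic(X)=\ZZ^r$. Put $a_j=\deg(x_j)$, and let $\cK$ be the semigroup of nef classes, with minimal generators $c_1,\dots,c_e$. For a closed subscheme $Y$ with saturated ideal $I_Y$, let $\reg(Y)\subseteq\ZZ^r$ be the multigraded regularity of $S/I_Y$ in the sense of \cite{MS1}, and let $P_Y(t)=\chi(\cO_Y(t))$. Fix the Hilbert polynomial $P$ of a nonempty subscheme other than $X$. The best possible uniform bound is the set
\[
\cR(P)=\bigcap_{P_Y=P}\reg(Y).
\]
The main theorem of \cite{MS2} states that
\begin{equation}\label{e:MS}
(m-1)c+\cR_0\subseteq\cR(P)\qquad\text{for all } c\in\textstyle\bigcap_j(a_j+\cK).
\end{equation}
Here $\cR_0$ is the intersection of the sets $\reg(V)$ over all torus orbit closures $V$, and the integer $m$ is found by a search through Stanley filtrations.

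A single integer cannot distinguish between directions in $\Pic(X)$. We use instead one integer for each torus-invariant curve $C\cong\PP^1$; the letter $C$ always denotes such a curve. Define the \emph{secant numbers}
\[
\gamma_C(Y)=\max\{\gamma:\Hom(\cI_Y,\cO_C(-\gamma))\neq0\},\qquad g_C(P)=\max_{P_Y=P}\gamma_C(Y).
\]
If $C\not\subseteq Y$, then $\gamma_C(Y)$ is the length of $Y\cap C$. Multisecant lines are a classical obstruction to regularity \cite{GLP}. We show that, for the uniform problem, secant numbers are usually the only obstruction.

These numbers can be computed combinatorially. A \emph{core} of $P$ is a monomial subscheme $Z$, possibly empty, that has no closed associated points and for which $\ell_Z=P-P_Z$ is a nonnegative constant. Only finitely many cores occur as the constant term of $P$ varies. We have $g_C(P)=\max_Z(\gamma_C(Z)+\ell_Z)$, and $\gamma_C(Z)$ can be read from the generators of $I_Z$. Let $\delta(P)$ be the largest $\ell_Z$. Let $\rho(P)$ be the least positive integer that bounds the total degrees of the minimal generators of all the $I_Z$. Finally, set
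\[
\kappa=\max_C\sum_j|a_j\cdot C|,\qquad \mu=\max_{i,C}\,c_i\cdot C.
\]

\begin{ThmA}
Let $\theta=5\kappa\rho(P)+d\mu$.
\begin{enumerate}
\item Suppose that $k\cdot C\ge\theta$ for all $C$. Then $k\in\cR(P)$ if and only if $k\cdot C\ge g_C(P)-1$ for all $C$.
\item If $\delta(P)>\theta+\kappa\rho(P)$, then
\[
\cR(P)=\{k\in\ZZ^r:k\cdot C\ge g_C(P)-1\text{ for all }C\}.
\]
\end{enumerate}
\end{ThmA}

As the constant term of $P$ increases, $\delta(P)$ increases with it and $\rho(P)$ stays bounded. Thus part (2) determines $\cR(P)$ for all but finitely many constant terms. For every $P$, the bound in part (1) is optimal up to a constant factor (Corollary~\ref{c:factor}), which is not true of \eqref{e:MS} (Remark~\ref{r:gap}). We also give a simpler bound that contains \eqref{e:MS} for all $X$ and $P$ (Proposition~\ref{p:adeg}).

On a product of projective spaces no hypothesis on $P$ is needed. Definition~\ref{d:rep} attaches to $P$ a \emph{Gotzmann vector} $g\in\NN^r$, using only identities among polynomials. For $r=1$ it is the classical Gotzmann number.

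\begin{ThmB}
Let $X=\PP^{n_1}\times\dots\times\PP^{n_r}$, and let $g$ be the Gotzmann vector of $P$. Then $g_i=g_C(P)$ for every invariant line $C$ in the direction of the $i$th factor, and
\[
\cR(P)=\{k\in\NN^r:k_i\ge g_i-1\text{ for all }i\}.
\]
Moreover, all subschemes with Hilbert polynomial $P$ are cut out by forms of degree $k$ if and only if $k\ge g$.
\end{ThmB}

\begin{example}\label{x:intro}
Section 4 of \cite{MS2} treats the polynomials $3t_1+1$, $2t_1+t_2+1$ and $t_1+2t_2+1$ on $\PP^2\times\PP^1$, for which \eqref{e:MS} gives the degrees $(3,3)$, $(2,2)$ and $(2,2)$. The least elements of $\cR(P)$ are $(3,1)$, $(1,1)$ and $(1,0)$; see Example~\ref{x:curves}.
\end{example}

One would like a polyhedral formula for all $X$ and all $P$, but none exists. Theorem~\ref{t:disc} gives Hilbert polynomials on a fixed eightfold for which a projection of $\cR(P)$, after rescaling, tends to a nonconvex region bounded in part by a circular arc. It also shows that the threshold in Theorem~\ref{t:toric}(2) must grow linearly with $\rho(P)$. Below that threshold we do not describe $\cR(P)$ exactly for general $X$.

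We rely on several earlier ideas. For constant $P$, Theorem~\ref{t:toric}(2) follows from Di Rocco's characterization of higher order very ampleness by invariant curves \cite{DR}. Proposition~\ref{p:separate} is a version of that criterion for monomial ideal sheaves. Proposition~\ref{p:adeg} combines the recursion of \cite{MS2} with the arithmetic degree, which is known to bound the generators and the regularity of monomial ideals in the standard grading \cite{STV,FT}. The compression in Section~\ref{s:product} is due to Aramova, Crona and De Negri \cite{ACD} for two factors. Ablett \cite{Abl} extended it to any number of factors in her work on Gotzmann persistence. What we add is that the resulting multilex ideals are extremal for regularity. Bounds for special classes of subschemes of products, such as finite schemes and integral curves, appear in \cite{SVT,Mai,Cob}.

Section~\ref{s:prelim} fixes notation and reduces the problem to subschemes with symmetry. Section~\ref{s:cores} studies cores. Section~\ref{s:toric} proves the bounds for arbitrary $X$, Section~\ref{s:product} treats products of projective spaces, and Section~\ref{s:disc} constructs the nonconvex example.

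\section{Regularity and Secant Numbers}\label{s:prelim}

The field $\Bbbk$ is algebraically closed, of any characteristic. We regard the fan of $X$ as a simplicial complex on $\{1,\dots,n\}$. For $u\in\ZZ^n$, write $\deg u=\sum u_ja_j$, and let $u_\tau$ be the restriction of $u$ to a face $\tau$. The sum of the entries of a vector $u$ is $|u|$. Each facet $\sigma$ gives an affine chart containing one fixed point. Since $X$ is smooth, $u\mapsto u_\sigma$ maps the integer vectors of any given degree bijectively onto $\ZZ^\sigma$.

An invariant curve $C$ corresponds to a face $\omega$ with $d-1$ elements. This face lies in two facets $\sigma=\omega\cup\{i\}$ and $\sigma'=\omega\cup\{i'\}$, and
\begin{equation}\label{e:wall}
(\deg u)\cdot C=u_i+u_{i'}+\sum_{j\in\omega}u_j\,(a_j\cdot C).
\end{equation}
In particular $\kappa\ge2$. A class is nef if and only if it is nonnegative on every $C$, and then it is globally generated and has no higher cohomology. A class that is positive on every $C$ is very ample. See \cite{CLS} for these facts.

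Let $B$ be the irrelevant ideal. By definition, $k\in\reg(Y)$ if $H^{j+1}_B(S/I_Y)_p=0$ whenever $j\ge0$ and $p\in k-\sum\lambda_ic_i+\cK$ for some $\lambda\in\NN^e$ with $|\lambda|=j$. Equivalently:
\begin{enumerate}
\item[(R0)] the map $S_p\to H^0(\cO_Y(p))$ is surjective for all $p\in k+\cK$;
\item[(R1)] $H^j(\cO_Y(p))=0$ whenever $p\in k-\sum\lambda_ic_i+\cK$ with $|\lambda|=j\ge1$.
\end{enumerate}

We use Gotzmann's theorem in the following form \cite{Got}, \cite[\S4.3]{BH}. The Hilbert polynomial of a closed subscheme $Y\subsetneq\PP^N$ has a unique expansion
\begin{equation}\label{e:gotz}
\sum_{i=1}^{G}\binom{t+q_i-i+1}{q_i},\qquad N>q_1\ge\dots\ge q_G\ge0,
\end{equation}
and the saturated ideal of $Y$ is $G$-regular.

For $Y\ne X$, the quotient of $\cI_Y\otimes\cO_C$ by its torsion is a nonzero vector bundle on $\PP^1$. The smallest degree in its splitting is $-\gamma_C(Y)$, so $\gamma_C(Y)$ is well defined.

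\begin{lemma}\label{l:degenerate}
Let a connected solvable linear algebraic group $\Gamma$ act on $X$. For every $Y\neq X$ there is a $\Gamma$-fixed subscheme $Y'$ with $P_{Y'}=P_Y$ such that
\[
\reg(Y')\subseteq\reg(Y),\qquad h^j(\cI_Y(p))\le h^j(\cI_{Y'}(p)),\qquad \gamma_C(Y)\le\gamma_C(Y')
\]
for all $j$, all $p$ and all $\Gamma$-stable $C$.
\end{lemma}

\begin{proof}
Borel's fixed point theorem gives a fixed point $Y'$ in the closure of the orbit of $Y$ in the Hilbert scheme. The dimensions of $H^j(\cI_Y(p))$, $H^j(\cO_Y(p))$ and $\Hom(\cI_Y,\cO_C(-\gamma))$ are constant on the orbit and upper semicontinuous on its closure. The same holds for the dimension of the cokernel in (R0), which equals $h^0(\cO_Y(p))+h^0(\cI_Y(p))-\dim S_p$.
\end{proof}

Taking $\Gamma$ to be the torus, we see that $\cR(P)$ and $g_C(P)$ can be computed using monomial subschemes alone.

\section{Cores of Monomial Subschemes}\label{s:cores}

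We first bound the size of a core. The \emph{arithmetic degree} $\adeg(I)$ of a monomial ideal $I$ is the sum of the lengths of $H^0_{\mathfrak p}((S/I)_{\mathfrak p})$ over its associated primes $\mathfrak p$. It does not increase under saturation. Call a set $\{u\in\NN^n:u_\tau=w\}$, where $\tau\subseteq\{1,\dots,n\}$ and $w\in\NN^\tau$, a \emph{flat} of $I$ if it contains no exponent of a monomial in $I$. The maximal flats are the standard pairs of $I$, and their number is $\adeg(I)$ by \cite[\S3]{STV}. The last assertion of the next lemma is also in \cite[\S3]{STV}.

\begin{lemma}\label{l:adeg}
If $x_j$ divides a minimal generator of $I$, then $\adeg(I+\langle x_j\rangle)\le\adeg(I)$ and $\adeg(I:x_j)<\adeg(I)$. Every minimal generator of $I$ has total degree at most $\adeg(I)$.
\end{lemma}

\begin{proof}
Let $\Psi$ range over the maximal flats of $I$. Every maximal flat of $I+\langle x_j\rangle$ has the form $\Psi\cap\{u_j=0\}$. If $\Phi$ is a flat of $I:x_j$, then $\Phi+e_j$ lies in a flat of $I$. Hence every maximal flat of $I:x_j$ has the form $(\Psi-e_j)\cap\NN^n$ with $\Psi\not\subseteq\{u_j=0\}$.

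Let $x^b$ be a minimal generator with $b_j>0$. A maximal flat through $b-b_je_j$ does not contain $b$, so it lies in $\{u_j=0\}$. This gives the strict inequality. Since $x^b/x_j$ is a minimal generator of $I:x_j$, the last assertion follows by induction.
\end{proof}

\begin{lemma}\label{l:finite}
Let $A$ be an ample class. Suppose that the expansion \eqref{e:gotz} of $P(tA)$ has $G$ terms, of which $G_+$ are nonconstant. Then $\adeg(I_Y)\le G$ for every monomial $Y$ with $P_Y=P$, and $\rho(P)\le\max(G_+,1)$.
\end{lemma}

\begin{proof}
Let $\mathcal F\subseteq\cO_Y$ be the largest subsheaf supported in dimension at most $s$, and write $\cO_Y/\mathcal F=\cO_{Y'}$. Then $\chi(\mathcal F(tA))=\epsilon\, t^s/s!+\cdots$, where $\epsilon$ is at least the contribution of the $s$-dimensional associated subvarieties to $\adeg(I_Y)$. The expansions of $P_Y(tA)$ and $P_{Y'}(tA)$ have the same terms of degree greater than $s$, and the first has $\epsilon$ more terms of degree $s$. Summing over $s$ gives $\adeg(I_Y)\le G$.

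For a core $Z$ only $s\ge1$ contributes, and $P_Z(tA)$ has the same nonconstant terms as $P(tA)$. So $\adeg(I_Z)\le G_+$, and Lemma~\ref{l:adeg} applies.
\end{proof}

The number $G_+$ does not depend on the constant term of $P$, while $\delta(P+N)\ge\delta(P)+N$ for $N\ge0$. This proves the finiteness statements of the introduction.

Next we compute secant numbers. For a monomial subscheme $Z\ne X$ and a face $\tau$, put
\[
J_\tau=J_\tau(Z)=\{u_\tau:x^u\in I_Z\}\subseteq\NN^\tau.
\]
In the notation of \eqref{e:wall}, for $w\in J_\omega$ let $\alpha(w)$ be the least integer with $(w,\alpha(w))\in J_\sigma$. Define $\alpha'(w)$ in the same way using $\sigma'$.

\begin{lemma}\label{l:secant}
We have
\[
\gamma_C(Z)=\max_w\Bigl(\alpha(w)+\alpha'(w)+\sum_{j\in\omega}w_j\,(a_j\cdot C)\Bigr),
\]
where $w$ runs over the minimal elements of $J_\omega$. If $Z$ is a core of $P$, then $|\gamma_C(Z)|\le\kappa\rho(P)$.
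\end{lemma}

\begin{proof}
On the chart of $\sigma$, the module $\cI_Z\otimes\cO_C$ has a monomial basis indexed by $J_\sigma\setminus\bigcup_{j\in\omega}(J_\sigma+e_j)$. Grade it by the $\omega$-part $w$ of the exponent. If $w$ is not minimal in $J_\omega$, its graded piece is finite-dimensional, hence torsion. If $w$ is minimal, its piece is free over $\Bbbk[x_i]$ on the monomial with exponent $(w,\alpha(w))$. The same holds for $\sigma'$, and the two gradings agree on the overlap.

Modulo torsion, $\cI_Z\otimes\cO_C$ is therefore the direct sum, over the minimal $w$, of the restrictions to $C$ of the invertible ideals generated by $x^wx_i^{\alpha(w)}x_{i'}^{\alpha'(w)}$. The formula follows from \eqref{e:wall}. For a core, all these exponents are at most $\rho(P)$.
\end{proof}

Let $Y$ be a monomial subscheme with $P_Y=P$. Dividing $\cO_Y$ by its largest subsheaf of finite length gives a core of $P$, called the core of $Y$.

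In the other direction, let $Z$ be a core of $P$, and put $\gamma=\gamma_C(Z)$. By maximality of $\gamma$ there is a surjection $\cI_Z\to\cO_C(-\gamma)$. The preimage of a subsheaf $\cO_C(-\gamma-\ell_Z)$ is the ideal sheaf of a subscheme with Hilbert polynomial $P$, which we denote by $Y_{Z,C}$.

\begin{proposition}\label{p:gC}
We have $g_C(P)=\max_Z(\gamma_C(Z)+\ell_Z)$, where $Z$ runs over the cores of $P$.
\end{proposition}

\begin{proof}
The subschemes $Y_{Z,C}$ give the inequality $\ge$. For the converse, let $Y$ be monomial with $P_Y=P$ and with core $Z$. Restricting $\cI_Y\subseteq\cI_Z$ to $C$ and dividing by torsion gives an inclusion $\mathcal E\subseteq\mathcal E'$ of vector bundles of colength at most $\ell_Z$. Hence $\mathcal E'(-D)\subseteq\mathcal E$ for an effective divisor $D$ of degree $\ell_Z$. It follows that
\begin{equation}\label{e:addpoints}
\gamma_C(Y)\le\gamma_C(Z)+\ell_Z,
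\end{equation}
and Lemma~\ref{l:degenerate} finishes the proof.
\end{proof}

\begin{lemma}\label{l:points}
Let $Z\subseteq Y$, and suppose that $\mathcal Q=\cI_Z/\cI_Y$ has finite length. Then $k\in\reg(Y)$ if and only if $k\in\reg(Z)$ and $(I_Z)_p\to H^0(\mathcal Q(p))$ is surjective for all $p\in k+\cK$.
\end{lemma}

\begin{proof}
We have $H^j(\cO_Y(p))=H^j(\cO_Z(p))$ for $j\ge1$. The map $H^0(\cO_Y(p))\to H^0(\cO_Z(p))$ is surjective with kernel $H^0(\mathcal Q(p))$, and the preimage of this kernel in $S_p$ is $(I_Z)_p$.
\end{proof}

\section{Bounds for Toric Varieties}\label{s:toric}

Both bounds in this section use the following property of smooth polytopes with long edges.

\begin{lemma}\label{l:polytope}
Suppose that $p\cdot C\ge T\ge1$ for all $C$. Let $u\in\ZZ^n$ have degree $p$, and let $\sigma$ be a facet with $u_\sigma\ge0$ and $|u_\sigma|\le T$. Then $u_j\ge T-|u_\sigma|$ for all $j\notin\sigma$.
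\end{lemma}

\begin{proof}
The nonnegative real vectors of degree $p$ form the polytope of the ample class $p$. Its edges have lattice lengths $p\cdot C$. Let $v$ be the vertex with $v_\sigma=0$. The $j$th coordinate is positive at $v$ and vanishes on a facet of the polytope, so it decreases along some edge at $v$. The decrease is a multiple of the length of that edge, whence $v_j\ge T$.

The $j$th coordinate is an affine function of the $\sigma$-part. It is nonnegative at the points with $\sigma$-part $Te_i$, because these lie on the edges at $v$. Therefore $u_j\ge(1-|u_\sigma|/T)\,T$.
\end{proof}

\begin{proposition}\label{p:adeg}
Let $m_0$ be the largest value of $\adeg(I_Y)$ over the monomial subschemes $Y$ with $P_Y=P$. If $k\cdot C\ge m_0-1$ for all $C$, then $k+\cR_0\subseteq\cR(P)$.
\end{proposition}

\begin{proof}
We first check that $k-\deg u$ is nef for $u\in\NN^n$ with $|u|<m_0$. This is clear if $m_0=1$. Otherwise, given a facet $\sigma$, take $u'$ of degree $k$ with $u'_\sigma=u_\sigma$. Lemma~\ref{l:polytope} gives $u'\ge u$. So $x^{u'-u}$ is a section of $k-\deg u$ that vanishes nowhere on the chart of $\sigma$.

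It now suffices to prove the following for every monomial $Y$, with $I=I_Y$: if $k'-\deg u\in\cR_0$ for all $u\in\NN^n$ with $|u|<\adeg(I)$, then $k'\in\reg(Y)$. This is clear if $Y$ is empty or an orbit closure. Otherwise some $x_j$ properly divides a minimal generator of $I$. Both $I:x_j$ and the saturation of $I+\langle x_j\rangle$ are saturated ideals strictly containing $I$. The claim follows by noetherian induction from Lemma~\ref{l:adeg} and the exact sequence
\[
0\to (S/(I:x_j))(-a_j)\to S/I\to S/(I+\langle x_j\rangle)\to0,
\]
because saturation does not change $H^i_B$ for $i\ge1$.
\end{proof}

\begin{remark}\label{r:compare}
This contains \eqref{e:MS}. Indeed, for each monomial $Y$ with $P_Y=P$, the integer $m$ bounds the number of factors that are not $B$-torsion in some Stanley filtration of $S/I_Y$. Each associated prime occurs in such a filtration at least as often as it is counted in $\adeg(I_Y)$, so $m_0\le m$. Also $c\cdot C\ge1$ by \eqref{e:wall}. Lemma~\ref{l:finite} gives the closed-form estimate $m_0\le G$.
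\end{remark}

For the sharp bound we treat the core and the remaining points separately. Write $\rho=\rho(P)$.

\begin{lemma}\label{l:corereg}
If $k\cdot C\ge\kappa\rho+d\mu$ for all $C$, then $k\in\reg(Z)$ for every core $Z$ of $P$.
\end{lemma}

\begin{proof}
Whether $x^u$ lies in $I_Z$ depends only on the vector $v$ with $v_j=\min(u_j,\rho)$. Group the monomials of $I_Z$ according to $v$, and order the groups by decreasing $|v|$. This gives a finite filtration of $I_Z$ with factors $(S/\langle x_j:v_j<\rho\rangle)(-\deg v)$.

If $p\cdot C\ge\kappa\rho$ for all $C$, then every $p-\deg v$ is nef. So $\cI_Z(p)$ is filtered by nef line bundles on orbit closures, and neither it nor $\cO_X(p)$ has higher cohomology. This applies to every $p$ in (R0), and to every $p$ in (R1) with $j\le d$.
\end{proof}

\begin{proposition}\label{p:separate}
Let $Y$ be monomial with $P_Y=P$. Let $Z$ be its core, $\ell=\ell_Z$ and $\mathcal Q=\cI_Z/\cI_Y$. Suppose that
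\[
p\cdot C>5\kappa\rho\quad\text{and}\quad p\cdot C\ge\gamma_C(Z)+\ell-1\qquad\text{for all }C.
\]
Then $(I_Z)_p\to H^0(\mathcal Q(p))$ is surjective.
\end{proposition}

\begin{proof}
Let $T=\min_Cp\cdot C$. Since $\kappa\ge2$, we have $T>(2\kappa+6)\rho\ge10\rho$. By Lemma~\ref{l:secant},
\begin{equation}\label{e:short}
\ell\le T+\kappa\rho+1<\tfrac32T-3\rho+1\le2(T-2\rho).
\end{equation}
For each facet $\tau$, put $J_\tau=J_\tau(Z)$ and $E_\tau=J_\tau\setminus J_\tau(Y)$, so that $\sum_\tau\#E_\tau=\ell$. The space $H^0(\mathcal Q(p))$ has a basis indexed by the pairs $(\tau,u)$ with $u\in\ZZ^n$, $\deg u=p$ and $u_\tau\in E_\tau$. A monomial $x^u\in(I_Z)_p$ maps to the sum of the basis elements with second entry $u$. Fix $u$ of degree $p$ for which $\Sigma=\{\tau:u_\tau\in E_\tau\}$ is nonempty. It suffices to show that $x^u\in I_Z$ and $\#\Sigma=1$.

We use two observations, both of which rest on the generators of $I_Z$ having degree at most $\rho$.
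\begin{enumerate}
\item[(a)] If $u_\tau\in J_\tau$ and $u_j\ge\rho$ for all $j\notin\tau$, then $x^u\in I_Z$.
\item[(b)] Let $\tau\in\Sigma$, and let $b\le u_\tau$ be a minimal element of $J_\tau$. Then $E_\tau$ contains every lattice point between $b$ and $u_\tau$. Hence $\#E_\tau\ge|u_\tau|-\rho+1$. If $u_\tau-b$ has at least two nonzero entries, then $\#E_\tau\ge2(|u_\tau|-\rho)$.
\end{enumerate}

Choose $\sigma\in\Sigma$ with $|u_\sigma|$ maximal. If $\Sigma=\{\sigma\}$ and $|u_\sigma|\le T-\rho$, we are done by Lemma~\ref{l:polytope} and (a). If $\Sigma$ has another element $\tau$, then $|u_\sigma|+|u_\tau|\ge T$ by the same lemma. So we may assume that one of the following holds:
\begin{enumerate}
\item[(i)] $|u_\sigma|>T-\rho$;
\item[(ii)] $|u_\sigma|+|u_\tau|\ge T$ for some $\tau\in\Sigma\setminus\{\sigma\}$.
\end{enumerate}
In either case $|u_\sigma|\ge T/2>2\rho$.

\emph{Step 1: finding a curve.} Let $b\le u_\sigma$ be a minimal element of $J_\sigma$. If $u_\sigma-b$ had two nonzero entries, then (b) would give $\ell>2(T-2\rho)$ in case (i), and
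\[
\ell\ge2|u_\sigma|+|u_\tau|-3\rho+1\ge\tfrac32T-3\rho+1
\]
in case (ii). Both contradict \eqref{e:short}. So $u_\sigma-b$ is a multiple of a single $e_i$. Put $\omega=\sigma\setminus\{i\}$ and $w=u_\omega$. Then $|w|\le\rho$ and $u_i>\rho$.

We claim that $w$ is minimal in $J_\omega$. If $w'\le w$ lies in $J_\omega$, then $(w',u_i)\in J_\sigma$, since $u_i>\rho$. Choose a minimal $b'\in J_\sigma$ below $(w',u_i)$. By the previous paragraph $u_\sigma-b'$ has only one nonzero entry, and this must be the $i$th. Hence $w=b'_\omega\le w'$.

\emph{Step 2: the other end of the curve.} Let $C$, $i'$ and $\sigma'$ correspond to $\omega$ as in \eqref{e:wall}. That equation and Lemma~\ref{l:secant} give
\[
(u_i-\alpha(w))+(u_{i'}-\alpha'(w))\ge p\cdot C-\gamma_C(Z)\ge\ell-1.
\]
Since $\#E_\sigma\ge u_i-\alpha(w)+1$, we get
\[
u_{i'}-\alpha'(w)\ge\ell-\#E_\sigma\ge\#E_{\sigma'}.
\]
In particular $u_{\sigma'}\in J_{\sigma'}$. Moreover $\sigma'\notin\Sigma$, since otherwise $\#E_{\sigma'}\ge u_{i'}-\alpha'(w)+1$.

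\emph{Step 3: the remaining fixed points.} The vectors of degree $p$ with $\omega$-part $w$ form a line on which the sum of the coordinates $i$ and $i'$ is constant. The vector $u$ lies between the point of this line where coordinate $i$ vanishes and the point where coordinate $i'$ vanishes. Apply Lemma~\ref{l:polytope} to these two points, with the facets $\sigma$ and $\sigma'$ respectively. We obtain
\[
u_i+u_{i'}\ge T-\rho\qquad\text{and}\qquad u_j\ge T-\rho\quad\text{for }j\notin\sigma\cup\sigma'.
\]
As $u_i>\rho$, observation (a) for $\sigma'$ gives $x^u\in I_Z$.

A facet $\tau\ne\sigma,\sigma'$ contains either both $i$ and $i'$, or an index outside $\sigma\cup\sigma'$. If it belonged to $\Sigma$, we would have $|u_\sigma|\ge|u_\tau|\ge T-\rho$. Then (b) would give $\ell>2(T-2\rho)$, contrary to \eqref{e:short}. Hence $\Sigma=\{\sigma\}$.
\end{proof}

\begin{theorem}\label{t:toric}
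Let $\theta=5\kappa\rho(P)+d\mu$.
\begin{enumerate}
\item Suppose that $k\cdot C\ge\theta$ for all $C$. Then $k\in\cR(P)$ if and only if $k\cdot C\ge g_C(P)-1$ for all $C$.
\item If $\delta(P)>\theta+\kappa\rho(P)$, then
\begin{equation}\label{e:formula}
\cR(P)=\{k\in\ZZ^r:k\cdot C\ge g_C(P)-1\text{ for all }C\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $k\cdot C\ge\max(\theta,g_C(P)-1)$ for all $C$. Let $Y$ be monomial with $P_Y=P$. Its core is $k$-regular by Lemma~\ref{l:corereg}. By Proposition~\ref{p:gC}, every $p\in k+\cK$ satisfies the hypotheses of Proposition~\ref{p:separate}. So $k\in\reg(Y)$ by Lemma~\ref{l:points}, and $k\in\cR(P)$ by Lemma~\ref{l:degenerate}.

Now let $k$ be any element of $\cR(P)$, and let $Z$ be a core. Apply Lemma~\ref{l:points} to $Z\subseteq Y_{Z,C}$. The resulting surjection onto a space of dimension $\ell_Z$ factors through $H^0(\cO_C(k\cdot C-\gamma_C(Z)))$. Therefore
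\begin{equation}\label{e:necessary}
k\cdot C\ge\gamma_C(Z)+\ell_Z-1\qquad\text{whenever }\ell_Z\ge1.
\end{equation}
If $k\cdot C\ge\theta$, this inequality also holds when $\ell_Z=0$, because $\gamma_C(Z)\le\kappa\rho$. With Proposition~\ref{p:gC}, this proves (1).

For (2), take a core with $\ell_Z=\delta(P)$. By \eqref{e:necessary} and Proposition~\ref{p:gC}, every $k$ on either side of \eqref{e:formula} satisfies $k\cdot C\ge\delta(P)-\kappa\rho-1\ge\theta$ for all $C$. So (2) follows from (1).
\end{proof}

\begin{corollary}\label{c:factor}
Fix an ample class $A$, and let $s$ be the least positive integer with $sA\in\cR(P)$. Then $s\le\delta(P)+\theta\le Ms$, where $M$ depends only on $X$ and $A$.
\end{corollary}

\begin{proof}
Since $g_C(P)\le\delta(P)+\kappa\rho$, Theorem~\ref{t:toric}(1) gives the first inequality.

Let $Z$ be a core. Then $sA\in\reg(Y_{Z,C})\subseteq\reg(Z)$, so $\cI_Z(tA)$ has no higher cohomology for $t\ge s$. Thus $\cI_Z$ is $(s+d)$-regular with respect to $A$ in the classical sense, and it is generated by monomials of degree $(s+d)A$. Their exponents are at most $M'(s+d)$, where $M'$ depends only on $X$ and $A$. Membership in the saturated ideal $I_Z$ can be tested on the charts, so the exponents in its minimal generators obey the same bound. Hence $\rho\le nM'(s+d)$. Finally, \eqref{e:necessary} gives $\delta(P)\le sA\cdot C+\kappa\rho+1$.
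\end{proof}

\section{Products of Projective Spaces}\label{s:product}

In this section $X=\PP^{n_1}\times\dots\times\PP^{n_r}$, so $\cK=\NN^r$ and the $c_i$ are the standard basis vectors. The $i$th factor has coordinate ring $S^{(i)}=\Bbbk[x_{i,1},\dots,x_{i,n_i},z_i]$. We call these variables, in this order, the $i$th \emph{block}.

Order $\Omega_i=\NN^{n_i}\cup\{\infty\}$ lexicographically, with $\infty$ largest. For $b\in\NN^{n_i}$, write $x_i^b=\prod_sx_{i,s}^{b_s}$, and let $L_b\subseteq S^{(i)}$ be generated by the $x_i^{b'}$ with $b'\ge b$ in this order. Put $L_\infty=0$ and $|\infty|=0$. The $L_b$ are the saturated lexicographic ideals. Let $f_b$ be the Hilbert polynomial of $S^{(i)}/L_b$. Then $f_\infty=\binom{t+n_i}{n_i}$, and for $b\neq\infty$ the polynomial $f_b$ is the sum \eqref{e:gotz} with $b_s$ terms of degree $n_i-s$, so that $G=|b|$. The map $b\mapsto f_b$ is an order-preserving bijection onto the Hilbert polynomials of closed subschemes of $\PP^{n_i}$, ordered by their values at $t\gg0$.

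\begin{definition}\label{d:rep}
A \emph{Gotzmann representation} of $P$ is a finite antichain $F$ in the product of the ordered sets $\Omega_i\setminus\{0\}$ such that
\begin{equation}\label{e:rep}
P(t)=\sum_{\emptyset\ne E\subseteq F}(-1)^{\#E-1}\prod_{i=1}^rf_{\min\{\beta_i\,:\,\beta\in E\}}(t_i).
\end{equation}
The \emph{Gotzmann vector} $g$ of $P$ has entries $g_i=\max|\beta_i|$, where $\beta$ runs over all elements of all Gotzmann representations of $P$.
\end{definition}

We will see that representations exist and are finite in number.

Call a monomial ideal $I\subseteq S$ \emph{$z$-free} if its minimal generators involve no $z_i$. Such an ideal is saturated. Its \emph{$i$-slices} are the ideals
\[
I[v]=\{f\in S^{(i)}:fv\in I\},
\]
where $v$ is a monomial in the variables outside block $i$. They are saturated, and only finitely many of them are distinct. Let $h_i(I)$ be the largest $|b|$ such that $f_b$ is the Hilbert polynomial of some $S^{(i)}/I[v]$. We say that $I$ is \emph{$i$-lex} if all its $i$-slices have the form $L_b$, and \emph{multilex} if it is $i$-lex for all $i$.

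\begin{lemma}\label{l:multilex}
The $z$-free multilex ideals whose quotients have Hilbert polynomial $P$ are the ideals
\[
I_F=\bigcap_{\beta\in F}(L_{\beta_1}S+\dots+L_{\beta_r}S),
\]
where $F$ is a Gotzmann representation of $P$. Moreover $h_i(I_F)=\max_{\beta\in F}|\beta_i|$.
\end{lemma}

\begin{proof}
For any finite antichain $F$, inclusion--exclusion on standard monomials shows that the right side of \eqref{e:rep} is the Hilbert polynomial of $S/I_F$. The $i$-slice at $v=\prod_{j\ne i}x_j^{v_j}$ is the intersection of the $L_{\beta_i}$ over those $\beta\in F$ with $v_j<\beta_j$ for all $j\ne i$. So it is $L_0$ or one of the $L_{\beta_i}$. Given $\beta\in F$, let $v_j$ be the largest element of $\{0\}\cup\{\beta'_j:\beta'\in F\}$ that is smaller than $\beta_j$. Since $F$ is an antichain, the slice at this $v$ is $L_{\beta_i}$. This gives the value of $h_i(I_F)$.

Conversely, let $I$ be multilex, and suppose that $\prod_ix_i^{v_i}\notin I$. Let $\beta_i$ be the least element greater than $v_i$ among $\infty$ and the indices of the $i$-slices of $I$. Changing one block at a time, we see that $\prod_ix_i^{v'_i}\notin I$ whenever $v'_i<\beta_i$ for all $i$. Only finitely many $\beta$ arise in this way, and $I=I_F$ for the set $F$ of maximal ones.
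\end{proof}

\begin{proposition}\label{p:compress}
Let $I$ be $z$-free, and fix $i$. There is a $z$-free multilex ideal $I'$ with the same Hilbert polynomial as $I$ and with $h_i(I')=h_i(I)$.
\end{proposition}

\begin{proof}
The \emph{$j$-compression} of $I$ is obtained by replacing each $j$-slice by the ideal $L_b$ with the same Hilbert polynomial. This preserves inclusions between slices, so the result is a $z$-free ideal. It also preserves strict inclusions, because distinct nested saturated ideals have distinct Hilbert polynomials. As there are finitely many slices, the Hilbert function is unchanged for $t_j\gg0$, and hence so is the Hilbert polynomial.

Let $l\ne j$, and let $v$ range over the monomials outside blocks $l$ and $j$. The ideal $I$ is $l$-lex if and only if its $j$-slices satisfy
\[
I[x_l^{b'}v]\subseteq I[x_l^{b}v]\qquad\text{for all }v\text{ and all }b'<b.
\]
Suppose that this holds, and let $b\ne0,\infty$. Then $L_b$ is an $l$-slice of $I$ if and only if, for some $v$, these inclusions are strict for all $b'<b$. Indeed, the slices on the left form a chain with finitely many distinct members. So strictness means that some monomial $v'$ in $I[x_l^bv]$ lies in none of them, which says that $I[vv']=L_b$.

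Thus $j$-compression takes an $l$-lex ideal to an $l$-lex ideal with the same $h_l$. Also, $i$-compression does not change $h_i$. It remains to compress first in block $i$ and then in each of the other blocks.
\end{proof}

Let $\Gamma$ be the product of the triangular groups that preserve the spans of the initial segments of the blocks. Let $C_i$ be the line on which all the variables $x_{j,s}$ other than $x_{i,n_i}$ vanish. It is $\Gamma$-stable.

\begin{lemma}\label{l:lower}
If $I_Y\ne0$ is $z$-free and $i$-lex, then $\gamma_{C_i}(Y)\ge h_i(I_Y)$.
\end{lemma}

\begin{proof}
Choose a slice $I_Y[v]=L_b$ with $b\ne\infty$ and $|b|=h_i(I_Y)$. For this $b$, take $v$ minimal under divisibility. Write $\bar b$ for $b$ without its last entry, and let $w$ be the exponent of $x_i^{(\bar b,0)}v$. In the notation of Lemma~\ref{l:secant}, we have $w\in J_\omega$, $\alpha(w)=b_{n_i}$ and $\alpha'(w)=0$. The corresponding sum in that lemma is $|b|$, so it suffices to show that $w$ is minimal in $J_\omega$.

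Suppose that $x_i^{b'}v'\in I_Y$, where $v'$ divides $v$ and $\bar b'\le\bar b$ entrywise. Write $I_Y[v']=L_{b''}$. Then $b\le b''\le b'$ lexicographically, which forces $\bar b=\bar b''=\bar b'$. Maximality of $|b|$ gives $b''=b$, and minimality of $v$ gives $v'=v$.
\end{proof}

The upper bound comes from a multigraded form of the Eliahou--Kervaire decomposition \cite{EK}; compare \cite[\S2]{Abl}. We need \cite[Proposition~10]{ERT}, which holds in every characteristic. It says that a Borel-fixed $q$-regular ideal is stable in degree $q$: if the last variable dividing one of its monomials of degree $q$ is exchanged for an earlier variable, the result is still in the ideal.

\begin{proposition}\label{p:upper}
If $Y$ is $\Gamma$-fixed, then $I_Y$ is $z$-free. If $q_i\ge h_i(I_Y)$ for all $i$, then $\cI_Y(q)$ is globally generated, and
\begin{equation}\label{e:vanish}
H^j(\cI_Y(p))=0\qquad\text{whenever } j>\sum_i\max(q_i-1-p_i,0).
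\end{equation}
\end{proposition}

\begin{proof}
The ideal $I=I_Y$ is monomial. Its associated primes are $\Gamma$-stable and contain no whole block, so they contain no $z_i$. Hence $I$ is $z$-free. Its $i$-slices are Borel-fixed, and they are $q_i$-regular by Gotzmann's theorem. They are therefore generated in degrees at most $q_i$ and stable in degree $q_i$. The block $i$ part of a minimal generator of $I$ is a minimal generator of a slice. So the monomials of $I_q$ generate $\cI_Y$.

List these monomials as $v_1>v_2>\cdots$ in lexicographic order, with the blocks ordered consecutively. We claim that $\langle v_1,\dots,v_{l-1}\rangle:v_l$ is generated by the variables that precede, within their block, some variable dividing $v_l$. Stability puts these variables in the colon ideal. Conversely, let $l'<l$. The first variable whose exponents in $v_{l'}$ and $v_l$ differ has the larger exponent in $v_{l'}$. It is one of the listed variables, because both monomials have the same degree in its block. This proves the claim.

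Thus $\cI_Y$ has a filtration with factors $\cO_V(-q)$, where each $V$ is a product of linear spaces. On a projective space, $H^j(\cO(a))\ne0$ implies $j\le\max(-a-1,0)$. The K\"unneth formula now gives \eqref{e:vanish}.
\end{proof}

We also use the multigraded form of Mumford's theorem \cite[Theorem~6.9]{MS1}; see also \cite[Theorem~2.1]{HSS}, whose proof works over any infinite field. It states that a coherent sheaf $\mathcal F$ on $X$ is globally generated if $H^j(\mathcal F(-\lambda))=0$ for all $\lambda\in\NN^r$ with $|\lambda|=j\ge1$.

\begin{theorem}\label{t:product}
Let $X=\PP^{n_1}\times\dots\times\PP^{n_r}$, and let $g$ be the Gotzmann vector of $P$. Then $g_i=g_C(P)$ for every invariant line $C$ in the direction of the $i$th factor, and
\[
\cR(P)=\{k\in\NN^r:k_i\ge g_i-1\text{ for all }i\}.
\]
Moreover, all subschemes with Hilbert polynomial $P$ are cut out by forms of degree $k$ if and only if $k\ge g$.
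\end{theorem}

\begin{proof}
Throughout, $Y$ denotes a subscheme with $P_Y=P$. If $\cI_Y(k)$ is globally generated, then $k_i\ge\gamma_{C_i}(Y)$.

By Lemmas~\ref{l:multilex} and~\ref{l:lower}, every element $\beta$ of a representation of $P$ has $|\beta_i|\le g_{C_i}(P)$. So there are finitely many representations. A $\Gamma$-fixed $Y$ exists by Lemma~\ref{l:degenerate}. For each such $Y$, Propositions~\ref{p:upper} and~\ref{p:compress} produce representations showing that $h_i(I_Y)\le g_i$ for all $i$. Thus $g$ is well defined, and $g_i\le g_{C_i}(P)$.

Proposition~\ref{p:upper} now shows that $\gamma_{C_i}(Y)\le g_i$ and that \eqref{e:vanish} holds with $q=g$, provided that $Y$ is $\Gamma$-fixed. Lemma~\ref{l:degenerate} extends both statements to all $Y$. Hence $g_i=g_{C_i}(P)$. The other invariant lines in the same direction are images of $C_i$ under $\prod_i\mathrm{GL}_{n_i+1}$, so they give the same number. By \eqref{e:vanish} and Mumford's theorem, $\cI_Y(g)$ is globally generated for every $Y$. This proves the first and last assertions.

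For the formula, note that the K\"unneth formula gives
\begin{equation}\label{e:ambient}
H^j(\cO_X(p))=0\qquad\text{if } p\ge-\lambda\text{ with }\lambda\in\NN^r\text{ and }|\lambda|=j\ge1.
\end{equation}
Put $\mathbf 1=(1,\dots,1)$, and suppose that $k\ge0$ and $k\ge g-\mathbf 1$. If $p\ge k-\lambda$ with $|\lambda|=j\ge0$, then $H^{j+1}(\cI_Y(p))=0$ by \eqref{e:vanish}. For $j=0$ this gives (R0), and for $j\ge1$ it gives (R1) in view of \eqref{e:ambient}. So $k\in\cR(P)$.

Conversely, let $k\in\cR(P)$. By (R1) and Mumford's theorem, $\cO_Y(k)$ has a nonzero section. Then (R0) gives $S_k\ne0$, so $k\ge0$. Let $p=k+\mathbf 1-\lambda$ with $|\lambda|=j\ge1$. Then $p\ge k-\lambda'$ for some $\lambda'\in\NN^r$ with $|\lambda'|=j-1$. Conditions (R0) and (R1), together with \eqref{e:ambient}, give $H^j(\cI_Y(p))=0$. Hence $\cI_Y(k+\mathbf 1)$ is globally generated for every $Y$, and $k+\mathbf 1\ge g$.
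\end{proof}

Gotzmann's theorem for the Segre embedding shows that $g_i\le G$, where $G$ is the number of terms in the expansion of $P(t,\dots,t)$. So Definition~\ref{d:rep} describes an explicitly bounded search. Its result does not depend on the field. For curves on two factors it can be carried out by hand.

\begin{example}\label{x:curves}
Let $r=2$, $n_1\ge2$ and $P=d_1t_1+d_2t_2+\chi$ with $d_1\ge1$. By Lemma~\ref{l:multilex}, the core $Z$ of a multilex subscheme is multilex and is described by partitions $(\lambda_1,\dots,\lambda_s)$ of $d_1$ and $(\nu_1,\dots,\nu_{s'})$ of $d_2$. It is the union of the products of a plane curve of degree $\lambda_j$ with a collinear scheme of length $j$, and of the analogous products for $\nu$ with the factors exchanged. If $n_2=1$, all the $\nu_j$ equal $1$. We have
\[
\chi(\cO_Z)=s+s'-ss'-\sum_j\tbinom{\lambda_j-1}2-\sum_j\tbinom{\nu_j-1}2,
\]
and $h_1(I_Z)=\max(\lambda_1,s')$, $h_2(I_Z)=\max(\nu_1,s)$.

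Lemma~\ref{l:lower} and Proposition~\ref{p:upper} give $\gamma_{C_i}=h_i$ for multilex subschemes. By Proposition~\ref{p:gC} and \eqref{e:addpoints}, $g_i$ is therefore the largest value of $h_i(I_Z)+\ell_Z$ over these cores. For fixed $s$ and $s'$, hook partitions maximize both summands. Put
\[
\ell_{s,s'}=\chi-1+(s-1)(s'-1)+\tbinom{d_1-s}2+\tbinom{d_2-s'}2.
\]
Then $g$ is the entrywise maximum of the vectors
\[
\bigl(\max(d_1-s+1,\,s')+\ell_{s,s'},\ \max(d_2-s'+1,\,s)+\ell_{s,s'}\bigr)
\]
over the pairs with $\ell_{s,s'}\ge0$. Here $1\le s\le d_1$. We have $s'=d_2$ if $n_2=1$ or $d_2=0$, and $1\le s'\le d_2$ otherwise. The three polynomials of Example~\ref{x:intro} give $g=(4,2)$, $(2,2)$ and $(2,1)$.
\end{example}

\section{A Nonconvex Region}\label{s:disc}

We finish by showing that \eqref{e:formula} can fail badly. The idea is to twist the fibers of a toric bundle so that the Hilbert polynomial records the second moments of a staircase.

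Let $W=(\PP^1)^6$, and consider the classes $\eta_1=(1,1,-1,0,0,0)$ and $\eta_2=(0,0,0,1,1,-1)$ in $\Pic(W)$. Let $\pi\colon X\to W$ be the fiber product of the two $\PP^1$-bundles $\PP(\cO\oplus\cO(\eta_i))$. Its Cox ring is obtained from that of $W$ by adjoining variables $y_1,z_1,y_2,z_2$ with
\[
\deg y_i=(e_i,\eta_i),\qquad\deg z_i=(e_i,0)\qquad\text{in }\Pic(X)=\ZZ^2\oplus\ZZ^6.
\]
For a positive integer $R$, let $D=\{u\in\NN^2:u_1^2+u_2^2\le R^2\}$. Define $Z$ by
\[
I_Z=\langle y^u:u\in\NN^2\setminus D\rangle\cap\langle z^u:u\in\NN^2\setminus D\rangle,
\]
and put $P_R=P_Z$. The scheme $Z$ is a thickening of two disjoint sections of $\pi$.

\begin{theorem}\label{t:disc}
\leavevmode
\begin{enumerate}
\item The projection of $\cR(P_R)$ to $\ZZ^2$ is
\[
\Lambda=\{s\in\ZZ^2:s_1,s_2\ge R,\ s\notin D+D\}.
\]
As $R\to\infty$, the set $\Lambda/R$ converges to the nonconvex region defined by $s_1,s_2\ge1$ and $s_1^2+s_2^2\ge4$.
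\item For $N\ge4$, the polynomial $P=P_{3N}+N$ has $\delta(P)=N\ge\rho(P)/9$, and \eqref{e:formula} fails for $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that a monomial subscheme $Y$ contains $Z$ whenever $P_Y-P_R$ is constant. Setting the variables of $W$ equal to $1$ in $I_Y$ defines a monomial subscheme $\Xi\subseteq\PP^1\times\PP^1$. The same equations define a subscheme $Y'\subseteq Y$ of $X$, which agrees with $Y$ over the torus of $W$.

Take $t\gg0$. Let $D'_t$ be the set of $u\in[0,t]^2$ for which $y^uz^{(t,t)-u}$ is a standard monomial for $Y'$. The corresponding set for $Z$ is $D_t=D\cup((t,t)-D)$. For a polynomial $f(u_1,u_2)$, put
\[
[f]=\sum_{u\in D_t}f(u)-\sum_{u\in D'_t}f(u).
\]
Write $u\eta=u_1\eta_1+u_2\eta_2$. The direct image of $\cO_{Y'}(t,t;0)$ is $\bigoplus_{u\in D'_t}\cO_W(-u\eta)$, and similarly for $Z$. Hence the torsion sheaf $\mathcal G=\pi_*((\cI_{Y'}/\cI_Y)(t,t;0))$ satisfies
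\begin{multline*}
\chi(\mathcal G(q))=\text{constant}\\
+\bigl[(Q_1-u_1)(Q_2-u_1)(Q_3+u_1)(Q_4-u_2)(Q_5-u_2)(Q_6+u_2)\bigr],
\end{multline*}
where $Q_i=q_i+1$.

Since $\mathcal G$ is torsion, $[1]=0$. The leading form of the Hilbert polynomial of a sheaf on $W$ has nonnegative coefficients, as these are the multidegrees of an effective cycle. In degree $5$ in the $Q_i$, each of $[u_1]$ and $[u_2]$ occurs as a coefficient with both signs, so both vanish. In degree $4$ the same now applies to $[u_1^2]$, $[u_1u_2]$ and $[u_2^2]$. Thus $[f]=0$ whenever $\deg f\le2$.

In particular $\#D'_t$ is bounded, so $\Xi$ is finite. Hence $D'_t$ consists of four staircases, independent of $t$, placed at the corners of $[0,t]^2$. Taking $f=(u_1-u_2)^2$ shows that those at $(t,0)$ and $(0,t)$ are empty. Write $D'_t=D'\cup((t,t)-D'')$, and take $f=u_1^2+u_2^2$. Then $[f]$ is a polynomial in $t$ that vanishes identically. Its quadratic term gives $\#D''=\#D$, and so $\#D'=\#D$. Its constant term gives
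\[
\sum_{D'}f+\sum_{D''}f=2\sum_Df.
\]
Among subsets of $\NN^2$ of its size, $D$ is the unique minimizer of $\sum f$. So $D'=D''=D$, and $Y'=Z$.

It follows that $Z$ is the only core of $P_R+N$ for each $N\ge0$. Also $\cR(P_R)=\reg(Z)$ by Lemma~\ref{l:degenerate}.

(1) The restriction map $\pi_*\cO_X(s;q)\to\pi_*\cO_Z(s;q)$ is the natural map
\[
\bigoplus_{0\le u\le s}\cO_W(q-u\eta)\longrightarrow\bigoplus_{u\in D}\cO_W(q-u\eta)\ \oplus\bigoplus_{u\in s-D}\cO_W(q-u\eta).
\]
The condition $s\in\Lambda$ says that $D$ and $s-D$ are disjoint subsets of the box $0\le u\le s$. If it holds, the map is split surjective. If it fails, the map is not surjective on global sections for $q\gg0$, so no $(s;q)$ satisfies (R0).

The set $D+D$ is closed under decreasing coordinates within $\NN^2$, so $\Lambda+\NN^2=\Lambda$. Nef classes project into $\NN^2$. Hence (R0) holds for $(s;q)$ whenever $s\in\Lambda$. The sheaf $\cO_Z$ has a finite filtration by line bundles on the two sections, so (R1) holds once $q\gg0$. This identifies the projection. The limit follows because $D+D$ lies in the disc of radius $2R$ and contains every point of $\NN^2$ in the disc of radius $2R-2$.

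(2) Let $R=3N\ge12$. Since $Z$ is the only core, $\delta(P)=N$ and $\rho(P)\le2(\sqrt2R+1)\le9N$. An invariant curve $C$ in a fiber of $\pi$ meets $Z$ in length $R+1$, so $g_C(P)=4N+1$ by Proposition~\ref{p:gC}. Therefore $k=(4N,4N;q)$ lies in the right side of \eqref{e:formula} for $q\gg0$. But $(2N,2N)\in D$, so $k\notin\reg(Z)$ by (1). Finally, $\cR(P)\subseteq\reg(Y_{Z,C})\subseteq\reg(Z)$ by Lemma~\ref{l:points}.
\end{proof}

\begin{remark}\label{r:gap}
The same example shows that \eqref{e:MS} is not optimal up to any constant factor. For $P_R$ we have $m\ge\adeg(I_Z)=2\,\#D>R^2$ by Remark~\ref{r:compare}. Condition (R0) at the fixed points gives $\cR_0\subseteq\cK$. So every class supplied by \eqref{e:MS} has degree at least $R^2$ on every $C$. In contrast, Theorem~\ref{t:toric}(1) gives $(15\kappa R+8\mu)A\in\cR(P_R)$ for every ample $A$ and every $R\ge12$.
\end{remark}

\end{document}
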